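\documentclass[11pt]{article}

\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand*{\nm}[1]{\|#1\|}
\newcommand*{\bbR}{\mathbb{R}}
\newcommand*{\bbC}{\mathbb{C}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\sT}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\def\D{\,\mathrm{d}}
\def\I{\mathrm{i}}
\def\E{\mathrm{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{The attainable accuracy of radial basis function approximations on bounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Expansions in smooth radial basis functions (RBFs) converge rapidly in exact arithmetic, but at a working precision $\tau$ their accuracy is limited by the size of their coefficients. We determine this limit for the Gaussian, the multiquadric, the inverse multiquadric and the inverse quadratic, on smooth bounded domains in any dimension. For every nonzero analytic function, and over almost the whole range of shape parameters in which these are spectral methods, the best attainable error is $\tau^{\theta+o(1)}$. The exponent $\theta$ is an explicit function of the distance by which the centers may extend beyond the domain. It is the distribution function of the semicircle law for the Gaussian, and that of the hyperbolic secant law for the other three kernels. Without exterior centers $\theta=1/2$, so that half of the digits are lost for every choice of centers and every way of computing the coefficients. We trace this loss to an uncertainty principle that holds for all translation invariant positive definite kernels. We also prove that regularized least squares approximation and collocation attain the optimal exponent with scattered centers and samples, and that oversampling is needed only in a thin boundary layer.
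\end{abstract}

\section{Introduction}

\subsection{Radial basis function approximations}

An RBF approximation to a function $f$ on a bounded domain $\Omega\subset\bbR^d$ has the form
\begin{equation}\label{eq:rbf}
s(x)=\sum_{j=1}^N\lambda_j\,\phi(\varepsilon(x-\xi_j)),
\end{equation}
with \emph{centers} $\xi_j$ and a \emph{shape parameter} $\varepsilon>0$. We consider the Gaussian (GA) and the multiquadric family (MQ),
\begin{equation}\label{eq:kernels}
\phi(x)=\E^{-|x|^2}\qquad\text{and}\qquad \phi(x)=\pm(1+|x|^2)^{\nu},\quad \nu<1,\ \nu\neq0 .
\end{equation}
The values $\nu=\frac12,-\frac12,-1$ give the multiquadric, the inverse multiquadric and the inverse quadratic. We take the minus sign when $\nu>0$. The other kernels are positive definite.

The coefficients in \eqref{eq:rbf} can be very large. If the basis functions are known only to precision $\tau$, then $s$ is known only to precision $\tau\nm{\lambda}_1$. The attainable accuracy is therefore the smallest possible value of the sum of this quantity and the approximation error. We ask how small it is, and which centers, shape parameters and algorithms achieve it.

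\subsection{Existing results and analysis}

Schaback's uncertainty principle \cite{Schaback95} states that the worst-case interpolation error and the norm of the inverse of the interpolation matrix cannot both be small. It does not limit the accuracy for a given $f$, since ill-conditioned systems may have accurate solutions of moderate norm. Regularized least squares finds such solutions when they exist \cite{fna1,fna2}. Conversely, Herremans and Huybrechs \cite{HH} show in a stochastic rounding model that a penalty on the coefficient norm is unavoidable.

Our starting point is the work of Adcock, Huybrechs and Piret \cite{AHP}. For the univariate Gaussian, with equispaced centers on an interval larger than $\Omega$ and an explicit shape parameter proportional to $N$, they prove that accuracy of order $\tau$ is attainable. They observe numerically that it is lost when the exterior centers are removed. They leave open the analysis of other kernels, of higher dimensions and of collocation, and the question whether linear oversampling suffices. A fast solver for their setting is given in \cite{ZH}.

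The benefit of exterior centers had been seen in earlier experiments \cite{FFK,FDWC,Piret}. For surface splines in exact arithmetic, Johnson \cite{Johnson} proved that the approximation order is roughly halved when the centers are kept inside the domain. For a fixed kernel, the trade-off between the error and the native space norm is described by interpolation spaces \cite{SZ}. For kernels of finite smoothness, such spaces also govern the optimal shape parameter in exact arithmetic \cite{WS}. We know of no earlier result that determines the attainable accuracy for the kernels \eqref{eq:kernels} as a function of the region containing the centers, or that gives a nontrivial lower bound for it when the shape parameter may be tuned.

\subsection{Contribution of the paper}

Let $L=\log(1/\tau)$, and suppose that the centers lie within distance $b$ of $\Omega$. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that the best attainable accuracy for a nonzero analytic function is $\tau^{\theta+o(1)}$ as $\tau\to0$, where
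\begin{equation}\label{eq:theta}
\begin{aligned}
\text{GA:}\qquad&\theta=\frac12+\frac{\arcsin z+z\sqrt{1-z^2}}{\pi},\qquad z=\min\Big\{1,\frac{\pi\varepsilon b}{2\sqrt L}\Big\},\\
\text{MQ:}\qquad&\theta=\frac2\pi\arctan \E^{\pi\varepsilon b/2}.
\end{aligned}
\end{equation}
Thus $\theta$ is the fraction of the working digits that can be correct. It does not depend on the function, the domain or the dimension. The result has two sides:
\begin{itemize}
\item the lower bound holds for any number of centers, in any position, and for all coefficients;
\item the upper bound is attained by truncated SVD least squares, with scattered centers and samples that satisfy an explicit condition on their fill distance.
\end{itemize}
The range of shape parameters covered is given in \eqref{eq:regime}. For $b=0$ and solutions of simple differential equations, such as exponentials and harmonic functions, Theorem~\ref{thm:barrier} gives a non-asymptotic form of the barrier $\sqrt\tau$ for all $\varepsilon>0$, including the flat limit.

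\subsection{Methodology and results}

The barrier for $b=0$ comes from testing a differential equation for $f$ against the coefficients of $s$. The upper bound follows from a similar energy argument for the dual problem, with an entire multiplier whose exponential type is the width $b$. This argument needs no spatial decay of the kernel. For the matching lower bound we factorize the kernel near each boundary point. We deduce that an approximation with a better exponent has, after smoothing, almost no coefficients near the boundary. A unique continuation argument then forces $f=0$.

Several of the tools are classical. Scattered points are handled with Beurling's sampling theorem. Multipliers of exponential type and harmonic majorants in slit domains come from the theory of the logarithmic integral \cite{Koosis}. The use of a Wiener--Hopf factorization to pass to an extremal problem for entire functions is familiar from prediction theory \cite{DM}. The exponent $1/2$, and its derivation from a quadratic identity, have an analogue in the square root law of radiative transfer \cite{FF}.

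\subsection{Overview of the paper}

We fix notation in \S\ref{sec:method} and treat interior centers in \S\ref{sec:inside}. Formula \eqref{eq:theta} is proved in \S\ref{sec:analysis}. Its consequences for the choice of parameters are collected in \S\ref{sec:parameters}, and collocation is the subject of \S\ref{sec:pde}.

\section{The LS-RBF method and the attainable accuracy}\label{sec:method}

Throughout, $\Omega$ is a bounded connected Lipschitz domain and $\nm{\cdot}_\Omega$ is the maximum norm on $\overline\Omega$. We call $f$ \emph{analytic} if it is real-valued and real analytic in a neighbourhood of $\overline\Omega$. The set of centers $\Xi$ is finite and lies in a fixed ball. Constants $c,C>0$ may depend on this ball and on $\phi$, $\Omega$ and $f$, but not on $\tau$, $\varepsilon$ or $\Xi$.

We write $\Phi(x)=\phi(\varepsilon x)$ and identify $\lambda\in\bbR^N$ with the measure that has mass $\lambda_j$ at $\xi_j$, so that $s=\Phi*\lambda$. The \emph{attainable accuracy} is
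\begin{equation}\label{eq:E}
E_\tau(f)=\inf_{\lambda\in\bbR^N}\big\{\nm{f-\Phi*\lambda}_\Omega+\tau\nm{\lambda}_1\big\},\qquad 0<\tau\le 1/\E .
\end{equation}
The expression in braces is exactly the largest error that can result when each basis function is perturbed by at most $\tau$.

The least squares RBF (LS-RBF) method of \cite{AHP} uses sample points $X=\{x_i\}_{i=1}^M\subset\overline\Omega$, the matrix $A=(\Phi(x_i-\xi_j))$ and the data $y=(f(x_i))$. It returns $\lambda^\tau=A_\tau^\dagger y$, where $A_\tau$ is obtained from $A$ by discarding the singular values below $\tau$. For any $z\in\bbR^N$ we have $\lambda^\tau-z=A_\tau^\dagger(y-Az)-(I-A_\tau^\dagger A)z$. Hence, as in \cite{fna2},
\begin{equation}\label{eq:tsvd}
\nm{A(\lambda^\tau-z)}_2+\tau\nm{\lambda^\tau-z}_2\le2\big(\nm{y-Az}_2+\tau\nm{z}_2\big).
\end{equation}

We use the Fourier transform $\hat g(\omega)=\int g(x)\E^{-\I\omega\cdot x}\D x$, and write $m(D)$ for the Fourier multiplier with symbol $m$. Away from the origin, the transform of $\Phi$ is the positive function $S(\omega)=\varepsilon^{-d}\hat\phi(\omega/\varepsilon)$, where
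\begin{equation}\label{eq:ft}
\hat\phi(\omega)=\pi^{d/2}\E^{-|\omega|^2/4}\quad\text{(GA)},\qquad
\hat\phi(\omega)=c\,|\omega|^{-\nu-d/2}\mathrm K_{\nu+d/2}(|\omega|)\quad\text{(MQ)},
\end{equation}
and $\mathrm K$ is the modified Bessel function \cite[Chapters 6 and 8]{Wendland}. For each unit vector $e$, the function $-\partial_e^2\Phi$ has the integrable transform $(e\cdot\omega)^2S(\omega)$. It is therefore positive definite, also when $\nu>0$.

\section{An uncertainty principle for centers inside the domain}\label{sec:inside}

The first result is not restricted to the kernels \eqref{eq:kernels}. It involves an operator with real constant coefficients,
\begin{equation}\label{eq:L}
\cL=-c_2\Delta+\mathbf c_1\cdot\nabla+c_0,\qquad c_0,c_2\ge0,\quad c_0+c_2>0 .
\end{equation}

\begin{theorem}\label{thm:up}
Let $\Psi\in C^2(\bbR^d)$ be real and positive definite, and let $s=\sum_j\lambda_j\Psi(\cdot-\xi_j)$ with $\lambda\in\bbR^N$. Then, for every $x\in\bbR^d$,
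\[
c_0\,s(x)^2+c_2\,|\nabla s(x)|^2\le\Psi(0)\,\nm{\lambda}_1\,\max_j|\cL s(\xi_j)| .
\]
\end{theorem}

Suppose that $\cL f=0$ and that all centers lie in $\overline\Omega$. Then $\cL s(\xi_j)=\cL(s-f)(\xi_j)$ is an approximation error, while the left-hand side is close to a quantity determined by $f$. The product of the error and the coefficient norm is thus bounded below, independently of the kernel, its scaling and the centers. Exterior centers escape the argument, because $s$ need not be close to $f$ there.

\begin{proof}
By Bochner's theorem, $\Psi(x)=\int\E^{\I\omega\cdot x}\D\varrho(\omega)$ for an even positive measure $\varrho$ of mass $\Psi(0)$. The function $|\hat\lambda|^2$ is even, so the first order term drops out of
\[
\sum_j\lambda_j\,\cL s(\xi_j)=\int\big(c_0+c_2|\omega|^2\big)|\hat\lambda(\omega)|^2\D\varrho(\omega).
\]
Since $s(x)=\int\E^{\I\omega\cdot x}\hat\lambda\D\varrho$, the Cauchy--Schwarz inequality gives $s(x)^2\le\Psi(0)\int|\hat\lambda|^2\D\varrho$ and $|\nabla s(x)|^2\le\Psi(0)\int|\omega|^2|\hat\lambda|^2\D\varrho$.
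\end{proof}

To pass from derivatives to function values we use a Markov inequality.

\begin{lemma}\label{lem:markov}
Let $f$ be analytic and $s=\Phi*\lambda$. For every derivative $\partial^k$ of order $k$,
\[
\nm{\partial^k(f-s)}_\Omega\le C_k\big((1+\varepsilon)L^2\big)^k\Big(\nm{f-s}_\Omega+\tau C_f+\tau(1+\varepsilon)^2\nm{\lambda}_1\Big),
\]
with $C_f=0$ if $f=0$. The factor $(1+\varepsilon)^2$ may be omitted if $\phi$ is positive definite.
\end{lemma}

\begin{proof}
Let $x\in\overline\Omega$. On the complex ball of radius $r=c/(1+\varepsilon)$ about $x$, the function $f-s$ is holomorphic and bounded by $B=C_f+C(1+\varepsilon)^2\nm\lambda_1$, or by $B=C_f+C\nm\lambda_1$ in the positive definite case. The set $\overline\Omega$ contains a cone of fixed shape with vertex $x$ and diameter $c'r\le r/\E$. On this cone, $f-s$ differs from its Taylor polynomial of degree $\lceil L\rceil+k$ by at most $2\tau B$. Apply to this polynomial $k$ times the Markov inequality $\nm{\nabla P}\le4(\deg P)^2\nm P/\mathrm{width}$ for convex bodies \cite{Wilhelmsen}.
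\end{proof}

\begin{theorem}\label{thm:barrier}
Let $f$ be analytic, not a polynomial of degree at most two, and such that $\cL f=0$ for an operator \eqref{eq:L}. Then, for every $\varepsilon>0$ and every $\Xi\subset\overline\Omega$,
\[
E_\tau(f)\ge\frac{c\sqrt\tau}{(1+\varepsilon)^6L^4}.
\]
If $f(x)=\E^{x_1}$ and $\phi$ is positive definite, then $E_\tau(f)\ge c\,L^{-1}\sqrt{\tau/(1+\varepsilon)}$.
\end{theorem}

\begin{proof}
Fix $\lambda$ and let $E=\nm{f-s}_\Omega+\tau\nm\lambda_1$. We may assume that $E\le\nm f_\Omega/2$. Then $(1+\varepsilon)^2\nm\lambda_1\ge c$, and Lemma~\ref{lem:markov} bounds all derivatives of $f-s$ of order at most four by $Y=C(1+\varepsilon)^6L^8E$. Choose $x\in\Omega$ and a unit vector $e$ such that $\partial_e^2f(x)$ and $\partial_e^3f(x)$ are both nonzero. If $Y$ exceeds half the modulus of one of these numbers, the claim follows because $\sqrt\tau L^4$ is bounded. Otherwise Theorem~\ref{thm:up}, applied to $\Psi=-\partial_e^2\Phi$, gives
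\[
c\le C\varepsilon^2\nm\lambda_1Y\le C(1+\varepsilon)^8L^8E^2/\tau .
\]
For the last statement, assume that $E\le\frac12\min_{\overline\Omega}f$ and take $\Psi=\Phi$ and $\cL=1-\partial_1$. This gives $c\le C\nm\lambda_1(1+\varepsilon)L^2E\le C(1+\varepsilon)L^2E^2/\tau$.
\end{proof}

\section{Analysis with centers outside the domain}\label{sec:analysis}

Let $\Omega_0=\Omega$ and $\Omega_b=\{x:\dist(x,\Omega)<b\}$ for $b>0$. The kernel enters through the quantities in Table~\ref{tab:kernels}. The \emph{numerical bandwidth} $R$ is the frequency at which the exponential factor in $S$ has decayed to $\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\hline
Kernel & $R$ & $q(t)$ & $a(y)$\\
\hline
GA & $2\varepsilon\sqrt L$ & $t^2$ & $\sqrt{(1-\pi^2y^2/16)_+}$\\
MQ & $\varepsilon L$ & $|t|$ & $\sech(\pi y/2)$\\
\hline
\end{tabular}
\caption{The numerical bandwidth $R$, the decay rate $q$ and the profile $a$.}\label{tab:kernels}
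\end{table}

From now on $\tau\to0$ along an arbitrary sequence. The shape parameter, the centers and the bounded width $b\ge0$ depend on $\tau$, subject to
\begin{equation}\label{eq:regime}
R\ge L^{1+\alpha}\ \text{ for some fixed }\alpha\in(0,1),\qquad \log R=o(L),\qquad \frac{bR}{L}\to\beta\in[0,\infty].
\end{equation}
The first condition is only slightly stronger than $R/L\to\infty$, the bandwidth needed to resolve all analytic functions to precision $\tau$. The second excludes shape parameters as large as a power of $1/\tau$, at which the approximation is no longer a spectral one. The third always holds along a subsequence. We define
\[
p(\beta)=\int_0^\beta a(y)\D y,\qquad \theta=\frac{1+p(\beta)}2 .
\]
Evaluating the integral at $\beta=bR/L$ gives \eqref{eq:theta}.

We write $F\preceq G$ if $F\le\E^{o(L)}G$, uniformly in any free variables. In particular, fixed powers of $L$, $R$ and $\varepsilon$ are $\preceq1$. Let $S_*=\int_{|x|\le1}|\Phi|$, so that $1\preceq S_*\preceq1$. For MQ, the behaviour of $\mathrm K$ at $0$ and $\infty$ shows that $\hat\phi(\omega)$ is comparable to $|\omega|^{-\nu-(d+1)/2}\E^{-|\omega|}$ for $|\omega|\ge1$. For $|\omega|\le1$ it is comparable to $|\omega|^{-d-2\nu}$, $\log(2/|\omega|)$ or $1$, according as $d+2\nu$ is positive, zero or negative. Hence, for all our kernels, $S_*$ is comparable to the value of $S$ on the unit sphere, and
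\begin{align}
S(\omega)&\ge c\,S_*(1+|\omega|)^{-d-2}\,\E^{-Lq(|\omega|/R)},\label{eq:Slow}\\
S(Rt)&\preceq\big(|t|^{-d-2}+|t|^{C}\big)\,\E^{-Lq(|t|)}.\label{eq:Sup}
\end{align}

\subsection{Preliminary results}

We fix a radial probability density $\zeta\in C_c^\infty(\bbR^d)$, dilated so that $|\hat\zeta(t)|\le1/(\E|t|)$. We also use two standard results.
\begin{itemize}
\item \emph{Cutoffs of order $k$} \cite[Theorem 1.4.2]{Hormander}. For every compact set $V$, every $\delta>0$ and every $k$, there is a smooth function $0\le\chi\le1$, equal to $1$ on $V$ and supported within distance $\delta$ of $V$, whose derivatives of order $j\le k$ are bounded by $(Ck/\delta)^j$. Here $C$ depends only on the dimension.
\item \emph{Beurling's theorem} \cite[\S4]{OU}. If $F$ is bounded with spectrum in the ball $|\omega|\le\sigma$, if every point of $\bbR^d$ is within distance $h$ of a set $Z$, and if $\sigma h<\pi/2$, then $\sup|F|\le\sup_Z|F|/\cos(\sigma h)$.
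\end{itemize}

Let $w=(1-q)_+$. This function is $2$-Lipschitz on $\bbR$, with values in $[0,1]$. The profile $a$ is chosen so that
\begin{equation}\label{eq:abel}
\int_0^\infty\sqrt{(a(y)^2-t^2)_+}\D y=w(t),\qquad t\in\bbR .
\end{equation}
For GA, the integral is the area of a quarter ellipse. For MQ, it vanishes at $t=1$, and the substitution $u=\sinh(\pi y/2)$ shows that its derivative on $(0,1)$ is $-1$. This identity is responsible for the exponent in both the upper and the lower bound. For the latter it is used in the following form.

\begin{lemma}\label{lem:extremal}
Let $a(\beta')>0$, and let $G$ be the Fourier transform of an $L^2$ function supported in an interval of length $\beta'L$. Then, with an absolute constant $C$,
\[
\int_\bbR|G|^2\le CL\,\E^{Lp(\beta')}\int_\bbR|G|^2\E^{-Lw}.
\]
\end{lemma}

\begin{proof}
We may center the interval at $0$ and assume that the integral on the right equals $1$. The entire function $H(z)=\int_{-1/L}^{1/L}G(z+u)\overline{G(\bar z+u)}\D u$ is $O(\E^{\beta'L|\im z|})$, and $0\le H\le\E^{2+Lw}$ on $\bbR$. With the principal square root,
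\[
U(z)=\int_0^{\beta'}\sqrt{a(y)^2-z^2}\D y
\]
is holomorphic off the slits $\{t\in\bbR:|t|\ge a(\beta')\}$. Its real part is continuous on $\bbC$ and at least $\beta'|\im z|$. It equals $w$ on the slits, by \eqref{eq:abel} and because $a$ is nonincreasing. Thus $H\E^{-LU}$ is bounded on the slit plane, with modulus at most $\E^2$ on the slits. By the Phragm\'en--Lindel\"of principle this bound holds everywhere. Since $\re U\le p(\beta')$ on $\bbR$, we get $H\le\E^{2+Lp(\beta')}$ there. Now cover $[-1,1]$ by $\lceil L\rceil$ intervals of length $2/L$, and note that $w=0$ elsewhere.
\end{proof}

\begin{lemma}\label{lem:band}
If $f$ is analytic, there is a function $g$ such that $\nm{f-g}_\Omega\preceq\tau$, $\hat g$ is supported in $|\omega|\le CL$, and $|\hat g(\omega)|\le C|\omega|$.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff of order $k=\lceil L\rceil$ for $\overline\Omega$, supported in a small fixed neighbourhood. Cauchy's estimates and Leibniz's rule give $|\widehat{\chi f}(\omega)|\le C\min\{1,(C_1k/|\omega|)^k\}$. Subtract from $\chi f$ a fixed translate of itself that vanishes on $\overline\Omega$, and truncate the transform of the difference to $|\omega|\le\E C_1k$.
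\end{proof}

Next we state the condition on centers and samples. Finite sets $Z\subset\overline{\Omega_b}$ are \emph{adapted} to $\Omega_b$ if there is $\gamma=\gamma(\tau)\to\infty$, growing arbitrarily slowly, such that for all $x\in\Omega_b$
\begin{equation}\label{eq:adapted}
\dist(x,Z)\le\frac{\pi}{2R},\qquad\text{and}\qquad\dist(x,Z)\le\frac1{\gamma R}\quad\text{if }\dist(x,\partial\Omega_b)\le\frac{\gamma L}R .
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $Z$ be adapted to $\Omega_b$, where without loss of generality $\gamma\le L$. Let $v$ be a measure on a fixed ball, with total variation $\nm v$, and let $u=\Phi*v$ or $u=\Delta\Phi*v$. Then
\begin{equation}\label{eq:sampling}
|u(x)|\preceq\max_Z|u|+\tau\nm v
\end{equation}
for all $x$ with $\dist(x,\Omega)\le\max\{b-L/(\gamma R),\sqrt L/R\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Sup}, the frequencies $|\omega|>R'=(1-4/\gamma)R$ contribute $\preceq\tau\nm v$ to $u$, uniformly on $\bbR^d$. The remainder $u_0$ has spectrum in $|\omega|\le R'$, and $|u_0(y)|\preceq(1+|y|^2)\nm v$. For $x\in\Omega_b$ and $r>0$, consider
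\[
F(y)=u_0(y)\,\frac{\cos\big((L/r)\sqrt{|y-x|^2-r^2}\big)}{\cosh L}\,\frac{\sin^2|y-x|}{|y-x|^2}.
\]
This function is bounded, and by the Paley--Wiener theorem its spectrum lies in the ball of radius $\sigma=R'+L/r+2$. We have $F(x)=u_0(x)$ and $|F|\le|u_0|$, and outside the ball $B(x,r)$ we have $|F|\preceq\tau\nm v$. We apply Beurling's theorem to the union of $Z$ and the complement of $B(x,r)$.

If $\dist(x,\partial\Omega_b)\ge\gamma L/(2R)$, take $r=\gamma L/(2R)$ and $h=\pi/(2R)$. Then $\sigma\le(1-1/\gamma)R$, so $\cos(\sigma h)\ge1/\gamma$. If the distance lies between $L/(\gamma R)$ and $\gamma L/(2R)$, take $r=L/(\gamma R)$ and $h=1/(\gamma R)$. Then $\sigma h\to1$. This proves \eqref{eq:sampling} at all points of $\Omega_b$ whose distance from $\partial\Omega_b$ is at least $L/(\gamma R)$.

Now let $\dist(x,\Omega)\le\sqrt L/R$. By the cone condition there is a unit vector $e$ such that $x+zLe/(2R)$ is one of those points for all $z\in[z_0,1]$, where $z_0=o(1)$. By \eqref{eq:kernels}, the function $z\mapsto u(x+zLe/(2R))$ is holomorphic in the unit disc and bounded there by $\E^L\nm v$. The harmonic measure of the slit $[z_0,1]$ in the disc, seen from $0$, tends to $1$. By the two-constants theorem, \eqref{eq:sampling} holds at $x$ with a further factor $(\E^{2L})^{o(1)}$.
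\end{proof}

\subsection{Accuracy of the least squares approximation}

\begin{theorem}\label{thm:upper}
Assume \eqref{eq:regime}. Let $f$ be analytic and let the centers be adapted to $\Omega_b$. Then:
\begin{enumerate}
\item $E_\tau(f)\le\tau^{\theta-o(1)}$.
\item If the sample points are adapted to $\Omega$ and $\log(MN)=o(L)$, the LS-RBF coefficients satisfy
\[
\nm{f-\Phi*\lambda^\tau}_\Omega+\tau\nm{\lambda^\tau}_1\le\tau^{\theta-o(1)} .
\]
\end{enumerate}
\end{theorem}

Neither the centers nor the samples need to be separated or to lie on a grid. The kernel need not decay, so the approximation cannot be obtained by truncating an expansion on $\bbR^d$, as was done for the Gaussian in \cite{AHP}.

\begin{proof}
The functional $E_\tau$ is a seminorm on $C(\overline\Omega)$. By the Hahn--Banach theorem, $E_\tau(f)=\int f\D v$ for a measure $v$ on $\overline\Omega$ with $\nm v\le1$ and $|\Phi*v|\le\tau$ on $\Xi$. Lemma~\ref{lem:sampling} gives $|\Phi*v|\preceq\tau$ on the neighbourhood of $\Omega$ specified there.

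Fix $\beta_0\in[0,\beta)$ with $a(\beta_0)>0$, or $\beta_0=0$ if $\beta=0$. Fix an integer $k\ge1$, and set $a_i=a(i\beta_0/k)$ and $p_0=(\beta_0/k)\sum_{i=1}^ka_i$. These choices can bring $p_0$ arbitrarily close to $p(\beta)$. Define
\[
m(t)=|t|^2\,\hat\zeta(t)^2\prod_{i=1}^k\cosh^2\Big(\frac{\beta_0L}{2k}\sqrt{a_i^2-|t|^2}\Big),\qquad t\in\bbR^d .
\]
Since $a$ is nonincreasing, \eqref{eq:abel} shows that the product lies between $0$ and $\E^{Lw(|t|)}$. For $|t|\le CL/R=o(1)$ it is $\succeq\E^{Lp_0}$. Together with \eqref{eq:Slow}, this gives
\begin{equation}\label{eq:m}
\tau\,m(\omega/R)\preceq S(\omega)\quad(|\omega|\le R),\qquad
|\omega|^2\preceq\tau^{p_0}\,m(\omega/R)S(\omega)\quad(|\omega|\le CL).
\end{equation}

By the Paley--Wiener theorem, $\psi=m(D/R)v$ is the Laplacian of a smooth function supported within distance $(\beta_0L+C)/R$ of $\Omega$. For small $\tau$, the bound on $\Phi*v$ holds on this set. Therefore
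\[
\cE:=\int m(\omega/R)S(\omega)|\hat v(\omega)|^2\D\omega=(2\pi)^d\int\psi\,(\Phi*v)\preceq\tau\nm\psi_2 .
\]
We estimate $\nm\psi_2$ by Plancherel's formula, using \eqref{eq:m} for $|\omega|\le R$ and $m(t)\le|t|^2\hat\zeta(t)^2$ for $|t|\ge1$. The result is $\nm\psi_2^2\preceq\cE/\tau+1$. Hence $\cE^2\preceq\tau\cE+\tau^2$, and so $\cE\preceq\tau$. With $g$ from Lemma~\ref{lem:band}, the second inequality in \eqref{eq:m} yields
\[
E_\tau(f)\preceq\tau+\Big|\int g\D v\Big|\preceq\tau+\Big(\int_{|\omega|\le CL}|\omega|^2|\hat v|^2\D\omega\Big)^{1/2}\preceq\tau^{(1+p_0)/2}.
\]
This proves the first statement.

For the second, choose $z$ with $\nm{f-\Phi*z}_\Omega+\tau\nm z_1\preceq\tau^\theta$. By \eqref{eq:tsvd}, both $\max_X|\Phi*(\lambda^\tau-z)|$ and $\tau\nm{\lambda^\tau-z}_1$ are $\preceq\tau^\theta$. Lemma~\ref{lem:sampling}, with $b=0$ and $Z=X$, gives $\nm{\Phi*(\lambda^\tau-z)}_\Omega\preceq\tau^\theta$.
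\end{proof}

\subsection{The coefficients near the boundary}

The main step towards the lower bound is an estimate for a smoothed version of $\lambda$. Set
\[
\kappa=\frac1{\log L},\qquad J=\lceil L\rceil,\qquad n=\Big\lceil\frac{L}{\sqrt{\log L}}\Big\rceil .
\]
With $\zeta_r(y)=r^d\zeta(ry)$, let $\eta_0=\zeta_{\kappa/J}*\zeta_{2\kappa/J}*\dots*\zeta_{\kappa}$. Since $|\hat\zeta_r(t)|\le\min\{1,r/(\E|t|)\}$,
\begin{equation}\label{eq:eta}
|\hat\eta_0(t)|\le\E^{1-L|t|}\quad(|t|\le\kappa),\qquad|\hat\eta_0(t)|\le\tau\,(\kappa/|t|)^J\quad(|t|\ge\kappa).
\end{equation}
Write $\zeta^{*j}$ for the $j$-fold convolution of $\zeta$, and let $\eta_1=\eta_0*\zeta^{*3n}$. Both $\eta_0$ and $\eta_1$ are radial probability densities supported in a ball of radius $\ell=CL\log^2L$. Finally, let
\[
\eta(x)=R^d\eta_1(Rx),\qquad\Omega'=\{x\in\Omega:\dist(x,\partial\Omega)>\ell/R\},
\]
and note that $\ell/R\to0$.

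\begin{lemma}\label{lem:layer}
Assume \eqref{eq:regime} with $\theta<1$. Let $\partial\Omega$ be of class $C^2$, let $f$ be analytic and let $\Xi\subset\overline{\Omega_b}$. If $\nm{f-\Phi*\lambda}_\Omega+\tau\nm\lambda_1\le E$, where $\tau\le E\le1$, then
\[
\nm{\eta*\lambda}_{L^1(\bbR^d\setminus\Omega')}\preceq E\tau^{-\theta}.
\]
\end{lemma}

The idea is to write the kernel, up to $\tau$, as a product of an inward and an outward convolution. Applying the inward factor to $\lambda$ gives a function that vanishes beyond the outermost centers. Removing the outward factor from $s$ gives the same function, and once $f$ has been filtered out this shows that it is small in $\Omega$. It is thus confined to a slab of width $b$, where Lemma~\ref{lem:extremal} applies.

\begin{proof}
Note that $\theta<1$ means $\beta<\infty$ and $a(\beta)>0$. Call a quantity \emph{negligible} if it is $O(\tau^k)$ for every $k$. Set
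\[
K=E/\tau,\qquad\delta=L^{-\alpha/5},\qquad\rho=L/\delta^2 .
\]
Then $C^n\preceq1$, $(C\delta)^n$ is negligible, and $\ell=o(\rho)$.

\medskip\noindent\emph{Step 1: rescaling and filtering.}
Fix a point of $\partial\Omega$. All estimates will be uniform in this point. Move it to the origin, rotate the inward normal to $e_1$, and use the coordinates $y=Rx$, with dual variable $t=(t_1,t')$. Then $\lambda$ becomes a measure $\mu$ with $\nm\mu\le K$, the approximation $s$ becomes a function $u$, and the transform of the kernel becomes $S_1(t)=R^dS(Rt)$. Let $B_j=\{|y|<j\rho\}$. Since $\rho^2/R=o(L)$, the part of the boundary in $B_9$ lies in a slab $|y_1|\le o(L)$. The centers in $B_8$ therefore satisfy $y_1\ge-\beta L-o(L)$.

Let $\sT F(y)=F(y-2\pi e_1)$ and $Q=(I-\sT)^n\zeta^{*n}$. This function is supported in $|y|\le Cn=o(L)$, and
\[
|\hat Q(t)|=|\hat\zeta(t)|^n\,|2\sin\pi t_1|^n .
\]
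Set $\mu_1=Q*\mu$ and $u_1=Q*u$. Then $\hat u_1=S_1\hat\mu_1$, and by \eqref{eq:Sup} both functions have $L^2$ norm $\preceq K$. By Cauchy's estimates, $(I-\sT)^n$ applied to $f(\cdot/R)$ is at most $C(Cn/R)^n$, which is negligible. Consequently
\begin{equation}\label{eq:sides}
\mu_1=0\ \text{ on }B_7\cap\{y_1\le-\beta L-o(L)\},\qquad|u_1|\preceq E\ \text{ on }B_7\cap\{y_1\ge o(L)\}.
\end{equation}

\medskip\noindent\emph{Step 2: factorization.}
For $|t'|\le2\kappa$, define
\[
W(t)=\begin{cases}L,&|t_1|<\delta,\\ L+\log S_1(t),&\delta\le|t_1|\le1,\\ 0,&|t_1|>1.\end{cases}
\]
By \eqref{eq:Slow} and \eqref{eq:Sup}, $W(t)=Lw(t_1)+o(L)$. Moreover,
\begin{equation}\label{eq:defect}
\nm{(\E^W-S_1/\tau)\,\hat\mu_1}_{L^2(|t'|\le2\kappa)}\preceq K .
\end{equation}
Indeed, the first factor vanishes for $\delta\le|t_1|\le1$ and is $\preceq1$ for $|t_1|>1$. For $|t_1|<\delta$ the product is negligible, by \eqref{eq:Sup} and $|\hat Q|\le(2\pi|t_1|)^n$. Let
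\begin{equation}\label{eq:cauchy}
W_+(t)=\frac1{2\pi\I}\int_{-1}^1\frac{W(r,t')}{t_1-r}\D r,\qquad\im t_1<0 .
\end{equation}
Its real part is half the Poisson integral of $W$. Thus $\E^{\pm W_+}$ are bounded and holomorphic in the lower half-plane. For almost every real $t_1$, the boundary values satisfy $W=W_++W_-$ with $W_-=\overline{W_+}$, and $|\E^{W_\pm}|=\E^{W/2}$.

Let $\chi(t')$ be a cutoff of order $k=\lceil L\log L\rceil$, equal to $1$ for $|t'|\le\kappa$ and to $0$ for $|t'|\ge2\kappa$. If $d=1$, take $\chi=1$. Define
\[
A_1=\chi\hat Q\,\E^{W_+},\qquad A_2=\chi\hat Q\,\E^{-W_-},\qquad A_3=\chi\hat Q\,\E^{-W_+}.
\]
By the Paley--Wiener theorem, $A_1(D)$ maps functions supported in $y_1\ge r$ to functions supported in $y_1\ge r-Cn$. Likewise, $A_2(D)$ maps functions supported in $y_1\le r$ to functions supported in $y_1\le r+Cn$.

\medskip\noindent\emph{Step 3: locality.}
We claim that, if $F\in L^2$ vanishes within distance $\rho$ of a set, then the $L^2$ norm of $A_i(D)F$ on that set is at most a negligible multiple of $\nm F_2$. The factor $\chi\hat Q$ makes $A_i$ negligible outside
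\[
V=\{t:\ |t|\le1/\delta,\ |t'|\le2\kappa,\ \dist(t_1,\{0,\pm1\})\ge2\delta\}.
\]
The function $\log S_1$ is holomorphic and $O(L)$ within complex distance $\delta/4$ of the real set $\{\delta\le|t_1|\le1,\ |t'|\le2\kappa\}$. For GA it is a quadratic polynomial. For MQ we have $S_1(t)=L^d\hat\phi(Lt)$, and the assertion follows from $\mathrm K_{\nu+d/2}(z)\sim\sqrt{\pi/(2z)}\,\E^{-z}$, because $z=L\sqrt{t\cdot t}$ satisfies $|\arg z|\le\pi/4$ and $|z|\ge L\delta/2\to\infty$.

Let $t^0\in V$. If $|t^0_1|<1$, indent the path in \eqref{eq:cauchy} by the upper semicircle of radius $\delta/8$ about $t_1^0$. Otherwise leave it unchanged. This continues $W_+$, and hence $W_-=W-W_+$, to the complex ball of radius $\delta/16$ about $t^0$, with the bound $CL\log L$. On this ball we also have $|\hat Q|\le C^n$.

Let $\chi_V$ be a cutoff of order $k$ for $V$, supported within distance $\delta/32$. By Cauchy's estimates, the derivatives of order $k$ of $\chi_VA_i$ are at most $\E^{CL\log L}(Ck/\delta)^k$. The kernel of $(\chi_VA_i)(D)$ is therefore bounded by
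\[
\E^{CL\log L}\Big(\frac{Ck}{\delta|y|}\Big)^k\le\E^{CL\log L}\,(C\delta\log L)^k\Big(\frac\rho{|y|}\Big)^k .
\]
Its integral over $|y|\ge\rho$ is negligible. The supremum of $|(1-\chi_V)A_i|$ is negligible too, and the claim follows.

\medskip\noindent\emph{Step 4: confinement to a slab.}
Let $g=A_1(D)\mu_1$, and write $\nm F_w=\nm{\E^{-Lw(t_1)/2}\hat F}_2$. Since $|A_1|\preceq\E^{Lw(t_1)/2}$, we have $\nm g_w\preceq K$. Since $A_1=A_2\E^W$ and $|A_2|\preceq1$, estimate \eqref{eq:defect} gives
\[
\nm{g-\tau^{-1}A_2(D)u_1}_2\preceq K .
\]
By Step 3, the parts of $\mu_1$ and $u_1$ outside $B_7$ have a negligible effect on $B_6$. Combining \eqref{eq:sides} with the support properties of $A_1(D)$ and $A_2(D)$, we obtain
\begin{equation}\label{eq:slab}
\nm g_{L^2(B_6\setminus\Sigma)}\preceq K,\qquad\Sigma=\{-\beta L-o(L)\le y_1\le o(L)\}.
\end{equation}

The function $\psi=\mathbf 1_{B_5}*\eta_0$ equals $1$ on $B_4$ and is supported in $B_6$. By \eqref{eq:eta},
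\[
\int|\hat\psi(t)|\,\E^{L\min\{|t|,1/2\}}\D t\preceq1 .
\]
As $w$ is $2$-Lipschitz with values in $[0,1]$, Young's inequality gives $\nm{\psi g}_w\preceq K$. By \eqref{eq:slab}, also $\nm{\mathbf 1_\Sigma\psi g}_w\preceq K$. We apply Lemma~\ref{lem:extremal} to $\mathbf 1_\Sigma\psi g$ in the first variable, for each $t'$, with $\beta'=\beta+o(1)$. Using \eqref{eq:slab} once more, we find
\begin{equation}\label{eq:psig}
\nm{\psi g}_2\preceq K\tau^{-p(\beta)/2}.
\end{equation}

\medskip\noindent\emph{Step 5: return to the coefficients.}
We have $A_3\hat g=\chi^2\hat Q^3\hat\mu$, and $|\hat\eta_0|\le\tau$ wherever $\chi\ne1$. Hence the function
\[
(I-\sT)^{3n}(\eta_1*\mu)=\eta_0*Q*Q*Q*\mu
\]
differs from $\eta_0*A_3(D)g$ by $\preceq\tau K=E$ in $L^2$. On $B_2$, Step 3 lets us replace $g$ by $\psi g$ with a negligible error. Furthermore $|\hat\eta_0A_3|\preceq\sqrt\tau$. For $|t|\le\kappa$ this holds because $W=L+o(L)$, and for $|t|\ge\kappa$ it follows from \eqref{eq:eta}. By \eqref{eq:psig},
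\[
\nm{(I-\sT)^{3n}(\eta_1*\mu)}_{L^2(B_2)}\preceq E+K\tau^{(1-p(\beta))/2}\preceq E\tau^{-\theta}.
\]

It remains to remove the differences. The polynomial $(1-z)^{3n}\sum_{j<\ell}\binom{j+3n-1}{j}z^j-1$ contains only powers $z^i$ with $\ell\le i\le\ell+3n$. For these $i$ the function $\sT^i(\eta_1*\mu)$ vanishes on $|y|\le3\ell$, because $\eta_1*\mu=0$ on $B_2\cap\{y_1<-2\ell\}$. Thus
\[
\eta_1*\mu=\sum_{j<\ell}\binom{j+3n-1}{j}\,\sT^j(I-\sT)^{3n}(\eta_1*\mu)\qquad\text{on }|y|\le3\ell .
\]
The binomial coefficients sum to at most $(C\ell/n)^{3n}=\E^{O(n\log\log L)}\preceq1$. The $L^1$ norm of $\eta_1*\mu$ on $|y|\le3\ell$ is therefore $\preceq E\tau^{-\theta}$. The part of the support of $\eta*\lambda$ outside $\Omega'$ lies within distance $2\ell/R$ of $\partial\Omega$. It is covered by $O(R^d)$ balls of radius $3\ell/R$ centered on $\partial\Omega$, and summing over them completes the proof.
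\end{proof}

\subsection{Limiting accuracy}

\begin{theorem}\label{thm:lower}
Assume \eqref{eq:regime}. Let $\partial\Omega$ be of class $C^2$, and let $f$ be analytic and not identically zero on $\Omega$. Then, for arbitrary finite sets of centers in $\overline{\Omega_b}$,
\[
E_\tau(f)\ge\tau^{\theta+o(1)} .
\]
\end{theorem}

Together with Theorem~\ref{thm:upper}, this identifies the attainable accuracy. It also shows that no choice of centers in $\overline{\Omega_b}$, and no method of computing coefficients in \eqref{eq:rbf}, has a better exponent than the LS-RBF method. There are no exceptional functions: even $f=1$ is subject to the bound.

\begin{proof}
If $\nm{f-s}_\Omega\le\nm f_\Omega/2$ then $\nm\lambda_1\succeq1$, which settles the case $\theta=1$. Let $\theta<1$ and suppose that the claim fails. Then there is $\sigma\in(0,1-\theta)$ such that, along a subsequence, some $s=\Phi*\lambda$ satisfies
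\[
\nm{f-s}_\Omega+\tau\nm\lambda_1\le E:=\tau^{\theta+\sigma}.
\]
Let $\Lambda=S_*\,\eta*\eta*\lambda$. This function is supported within distance $o(1)$ of $\Omega$. We shall show that it tends to zero as a distribution. For fixed $k\ge1$, consider
\[
\cE_k=\big\langle\eta*\lambda,\,(-\Delta)^k\eta*s\big\rangle=(2\pi)^{-d}\int|\omega|^{2k}S(\omega)\,|\hat\eta\hat\lambda|^2\D\omega .
\]

We estimate the effect of replacing $s$ by $f$ in this pairing. On $\Omega'$ we have $|\Delta^k\eta*(s-f)|\le\nm{\Delta^k\eta}_1E\preceq E$. Since $\theta\ge1/2$, this region contributes $\preceq E^2/\tau\le\tau^{2\sigma}$. Outside $\Omega'$, the $L^1$ norm of $\eta*\lambda$ is $\preceq\tau^\sigma$ by Lemma~\ref{lem:layer}. On its support $\Delta^k\eta*f$ is bounded, while $|\Delta^k\eta*s|\preceq\cE_k^{1/2}$ by the Cauchy--Schwarz inequality and \eqref{eq:ft}. For small $\tau$, therefore,
\[
\cE_k\le S_*^{-1}|\langle\Lambda,\Delta^kf\rangle|+\tau^{\sigma/2}\big(1+\cE_k^{1/2}\big),
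\]
and so $S_*\cE_k\le2|\langle\Lambda,\Delta^kf\rangle|+o(1)$.

For $|\omega|\le\kappa R$, estimates \eqref{eq:Slow} and \eqref{eq:eta} give $S_*(1+|\omega|)^{-2d-2}|\hat\eta(\omega)|^2\le CS(\omega)$. For $|\omega|\ge\kappa R$ we have $|\hat\Lambda(\omega)|\le S_*E\tau(\kappa R/|\omega|)^{2J}$. It follows that
\begin{equation}\label{eq:energy}
\cI_k(\Lambda):=\int\frac{|\omega|^{2k}\,|\hat\Lambda(\omega)|^2}{(1+|\omega|)^{2d+2}}\D\omega\le C\,|\langle\Lambda,\Delta^kf\rangle|+o(1),
\end{equation}
where $C$ is independent of both $k$ and $\tau$.

For distributions in $H^{-d}$ supported in a fixed ball, we have the Poincar\'e inequality $\nm\Lambda_{H^{-d}}^2\le C\cI_1(\Lambda)$. It follows as usual from the compactness of their embedding in $H^{-d-1}$, since $\cI_1$ vanishes only at $0$. The case $k=1$ of \eqref{eq:energy} thus shows that $\Lambda$ is bounded in $H^{-d}$. Along a further subsequence, $\Lambda$ converges in $H^{-d-1}$ to a distribution $\Lambda_\infty$ supported in $\overline\Omega$. By Fatou's lemma and Cauchy's estimates for $f$,
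\[
\cI_k(\Lambda_\infty)\le C\,|\langle\Lambda_\infty,\Delta^kf\rangle|\le C^{k+1}(2k)!\qquad\text{for all }k\ge1 .
\]
Hence $\int\E^{c|\omega|}|\hat\Lambda_\infty|^2\D\omega<\infty$ for some $c>0$, and $\Lambda_\infty$ is real analytic on $\bbR^d$. Its support is compact, so $\Lambda_\infty=0$.

Finally, let $\psi\in C_c^\infty(\Omega)$. Since $\int_{|x|\le r}|\Phi|\le C_rS_*$ for every $r$, each derivative of $S_*^{-1}\Phi*\psi$ is bounded on compact sets, uniformly in $\tau$. Therefore
\[
\langle f,\psi\rangle=\lim\,\langle\eta*\eta*s,\psi\rangle=\lim\,\langle\Lambda,S_*^{-1}\Phi*\psi\rangle=0 .
\]
Thus $f=0$ on $\Omega$, a contradiction.
\end{proof}

\begin{remark}
The exponent does not depend on the norms chosen in \eqref{eq:E}. Lemma~\ref{lem:markov} with $k=1$ and the cone condition give $\nm{f-s}_\Omega\preceq\nm{f-s}_{L^2(\Omega)}+\tau(1+\nm\lambda_1)$. If $\log N=o(L)$, Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore also hold with the $L^2$ and $\ell^2$ norms used in \cite{AHP}, and with the basis functions normalized by any fixed power of $\varepsilon$.
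\end{remark}

\section{The choice of parameters}\label{sec:parameters}

\subsection{The shape parameter}

For centers with fill distance $h$, the first condition in \eqref{eq:adapted} reads
\[
\varepsilon\le\frac{\pi}{4h\sqrt L}\quad\text{(GA)},\qquad\varepsilon\le\frac\pi{2hL}\quad\text{(MQ)}.
\]
The univariate grid of \cite{AHP} has spacing $2h=T/N$. For that grid, the first bound agrees to leading order with the value $\varepsilon=\pi N/(T\sqrt{2\log(1+\tau^{-2})})$ proposed there. That rule thus extends to scattered centers in any dimension with the same constant. The second bound is its counterpart for the multiquadric family.

\subsection{Centers outside the computational domain}

For the Gaussian, $\theta=1$ if and only if $\varepsilon b\ge(2/\pi-o(1))\sqrt L$. The sufficient condition in \cite{AHP}, which makes the outermost basis function smaller than $\tau$ on $\Omega$, is $\varepsilon b\ge(1+o(1))\sqrt L$. It exceeds the sharp threshold by a factor $\pi/2$. For the multiquadric family there is no finite threshold, and $1-\theta\sim\frac2\pi\E^{-\pi\varepsilon b/2}$ for large $\varepsilon b$.

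If $R=\pi/(2h)$, the exterior region is $\beta L/\pi$ layers of thickness $2h$ wide. Table~\ref{tab:digits} evaluates \eqref{eq:theta} in these terms.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\hline
Exterior layers & 0 & 2 & 5 & 10 & 15 & 25\\
\hline
GA & 8.0 & 9.4 & 11.3 & 14.3 & 16.0 & 16.0\\
MQ & 8.0 & 9.3 & 11.2 & 13.4 & 14.6 & 15.6\\
\hline
\end{tabular}
\caption{The number of digits $16\theta$ for $\tau=10^{-16}$. These are values of the asymptotic formula, without the factor $\tau^{o(1)}$, and are not the results of experiments.}\label{tab:digits}
\end{table}

\subsection{The sampling rate}

Let $\beta<\infty$. The second condition in \eqref{eq:adapted} can be met by adding $O(\gamma^{d+1}LR^{d-1})$ points, which is $o(R^d)$ if $\gamma$ grows slowly. Away from the boundary, the samples may coincide with the centers. The optimal exponent is then attained with $M=(1+o(1))N$ samples. If $\beta=\infty$, as for a fixed bounding box, only the samples need refinement, because for $\gamma\le bR/L$ the first case in the proof of Lemma~\ref{lem:sampling} already covers $\Omega_{b/2}$. With this refinement, and up to factors $\tau^{o(1)}$, linear oversampling therefore suffices for all the kernels \eqref{eq:kernels} in every dimension.

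\section{A least squares collocation scheme}\label{sec:pde}

Consider the Poisson problem $-\Delta u=f$ in $\Omega$, with $u=g$ on $\partial\Omega$. The oversampled Kansa method of \cite{AHP} imposes the equation on a set $X\subset\overline\Omega$ and the boundary condition on a set $Y\subset\partial\Omega$. Let $\lambda^\tau$ be the truncated SVD solution of the resulting $M\times N$ system.

\begin{theorem}\label{thm:pde}
Assume \eqref{eq:regime} and $\log(MN)=o(L)$, and let the solution $u$ be analytic. Suppose that the centers are adapted to $\Omega_b$, that $X$ is adapted to $\Omega$, and that every boundary point is within distance $o(1/(\varepsilon L^2))$ of $Y$. Then
\[
\nm{u-\Phi*\lambda^\tau}_\Omega+\tau\nm{\lambda^\tau}_1\le\tau^{\theta-o(1)} .
\]
\end{theorem}

By Theorem~\ref{thm:lower}, the exponent is optimal when $\partial\Omega$ is of class $C^2$ and $u\ne0$. In particular, every variant of Kansa's method that uses \eqref{eq:rbf} with centers in $\overline\Omega$ is then limited to the exponent $1/2$.

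\begin{proof}
Let $s=\Phi*\lambda$ be arbitrary. The maximum principle gives $\nm s_\Omega\le\max_{\partial\Omega}|s|+C\nm{\Delta s}_\Omega$. Any two points of $\overline\Omega$ are joined in $\overline\Omega$ by a path of length comparable to their distance. Lemma~\ref{lem:markov} therefore gives
\[
\max_{\partial\Omega}|s|\le\max_Y|s|+o(1)\big(\nm s_\Omega+\tau\varepsilon^2\nm\lambda_1\big).
\]
Absorbing $o(1)\nm s_\Omega$ and applying Lemma~\ref{lem:sampling} to $\Delta s$, we obtain
\begin{equation}\label{eq:stab}
\nm s_\Omega\preceq\max_X|\Delta s|+\max_Y|s|+\tau\nm\lambda_1 .
\end{equation}
By Theorem~\ref{thm:upper} there is $z$ with $\nm{u-\Phi*z}_\Omega+\tau\nm z_1\preceq\tau^\theta$. By Lemma~\ref{lem:markov}, $\nm{\Delta(u-\Phi*z)}_\Omega\preceq\tau^\theta$ as well. Now use \eqref{eq:tsvd} for the collocation matrix, followed by \eqref{eq:stab} with $\lambda=\lambda^\tau-z$.
\end{proof}

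\section{Concluding remarks}

In the regime \eqref{eq:regime}, the fraction of the working digits that a smooth RBF expansion can deliver is determined by the scaled width of the exterior layer of centers, and regularized least squares achieves that fraction. The lower bounds concern the representation \eqref{eq:rbf} with a single shape parameter. They do not apply to methods such as RBF-QR \cite{RBFQR}, which change the basis analytically before rounding occurs.

We have not determined the factors hidden in $\tau^{o(1)}$. It is also open whether Theorem~\ref{thm:lower} holds on domains with corners, and what replaces \eqref{eq:theta} when $b>0$ and $R$ is comparable to $L$. Finally, the proof of Theorem~\ref{thm:up} breaks down if each center has its own shape parameter. It would be of interest to know how many of the lost digits can be recovered in that way.

\begin{thebibliography}{99}

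\bibitem{fna1} B.~Adcock and D.~Huybrechs. Frames and numerical approximation. \emph{SIAM Rev.}, 61:443--473, 2019.

\bibitem{fna2} B.~Adcock and D.~Huybrechs. Frames and numerical approximation II: generalized sampling. \emph{J. Fourier Anal. Appl.}, 26:87, 2020.

\bibitem{AHP} B.~Adcock, D.~Huybrechs and C.~Piret. Stable and accurate least squares radial basis function approximations on bounded domains. arXiv:2211.12598, 2022.

\bibitem{DM} H.~Dym and H.~P. McKean. \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}. Academic Press, 1976.

\bibitem{FFK} A.~I. Fedoseyev, M.~J. Friedman and E.~J. Kansa. Improved multiquadric method for elliptic partial differential equations via PDE collocation on the boundary. \emph{Comput. Math. Appl.}, 43:439--455, 2002.

\bibitem{FDWC} B.~Fornberg, T.~A. Driscoll, G.~Wright and R.~Charles. Observations on the behavior of radial basis function approximations near boundaries. \emph{Comput. Math. Appl.}, 43:473--490, 2002.

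\bibitem{RBFQR} B.~Fornberg, E.~Larsson and N.~Flyer. Stable computations with Gaussian radial basis functions. \emph{SIAM J. Sci. Comput.}, 33:869--892, 2011.

\bibitem{FF} U.~Frisch and H.~Frisch. Non-LTE transfer. $\sqrt\epsilon$ revisited. \emph{Mon. Not. R. Astron. Soc.}, 173:167--182, 1975.

\bibitem{HH} A.~Herremans and D.~Huybrechs. Function approximation in numerically rank-deficient bases. arXiv:2501.07470, 2025.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{Johnson} M.~J. Johnson. A bound on the approximation order of surface splines. \emph{Constr. Approx.}, 14:429--438, 1998.

\bibitem{Koosis} P.~Koosis. \emph{The Logarithmic Integral I, II}. Cambridge University Press, 1988 and 1992.

\bibitem{OU} A.~Olevskii and A.~Ulanovskii. On multi-dimensional sampling and interpolation. \emph{Anal. Math. Phys.}, 2:149--170, 2012.

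\bibitem{Piret} C.~Piret. A radial basis function based frames strategy for bypassing the Runge phenomenon. \emph{SIAM J. Sci. Comput.}, 38:A2262--A2282, 2016.

\bibitem{Schaback95} R.~Schaback. Error estimates and condition numbers for radial basis function interpolation. \emph{Adv. Comput. Math.}, 3:251--264, 1995.

\bibitem{SZ} S.~Smale and D.-X. Zhou. Estimating the approximation error in learning theory. \emph{Anal. Appl.}, 1:17--41, 2003.

\bibitem{Wendland} H.~Wendland. \emph{Scattered Data Approximation}. Cambridge University Press, 2005.

\bibitem{WS} T.~Wenzel and G.~Santin. On the optimal shape parameter for kernel methods: sharp direct and inverse statements. arXiv:2601.14070, 2026.

\bibitem{Wilhelmsen} D.~R. Wilhelmsen. A Markov inequality in several dimensions. \emph{J. Approx. Theory}, 11:216--220, 1974.

\bibitem{ZH} Y.~Zhou and D.~Huybrechs. Efficient least squares approximation and collocation methods using radial basis functions. arXiv:2308.14490, 2023.

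\end{thebibliography}

\end{document}
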